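\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Analytic torsion of cusped hyperbolic 3-manifolds]
{An elementary computation of the analytic torsion of hyperbolic
3-manifolds with cusps}
\author{Claude}
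\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pfaff's formula comparing the normalized analytic and
Reidemeister torsions of a hyperbolic 3-manifold with cusps. As in the original
proof, the Reidemeister torsion is supplied by a theorem of Menal-Ferrer and
Porti. The analytic torsion is computed straight from its definition, with no
Eisenstein series and no continuation of Selberg or Ruelle zeta functions. The
contribution of the cusps comes from an elementary identity for Chebyshev
polynomials on an ellipse.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\HH^3$, where $\Gamma$ is a torsion free lattice in
$G:=\Sl_2(\C)$ which is not cocompact. For $m\in\frac12\N$ put
$\rho(m):=\Sym^{2m}\C^2$. M\"uller and Pfaff \cite{MP} attached a regularized
analytic torsion $T_X(\rho(m))$ to the flat bundle defined by $\rho(m)$, and
Pfaff \cite{Pf1} compared it with the Reidemeister torsion. The purpose of this
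paper is to give a simpler proof of that comparison.

On a closed odd-dimensional manifold the two torsions coincide. This is the
theorem of Cheeger \cite{Ch} and M\"uller \cite{Mu1}, extended to unimodular
representations in \cite{Mu2}. In the presence of cusps two things change. The
homology with coefficients in $\rho(m)$ does not vanish, so that bases have to
be chosen, and every cusp contributes a defect.

To state the result, let $\kappa(X)$ be the number of cusps. We make the same
assumption on $\Gamma$ as \cite{Pf1}:
\begin{equation}\label{assume}
\text{the stabilizer in $\Gamma$ of each cusp consists of unipotent matrices.}
\end{equation}
Menal-Ferrer and Porti \cite{MePo} showed that non-trivial cycles $\eta_i$, one
on each boundary torus, determine a Reidemeister torsion
$\tau_X(\rho(m);\{\eta_i\})$, and that for $m\in\N$ the first of the quotients
\[
\mathcal T_X(\rho(m)):=
\frac{|\tau_X(\rho(m);\{\eta_i\})|}{|\tau_X(\rho(2);\{\eta_i\})|},
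\qquad
\mathcal T_X^{\mathrm{an}}(\rho(m)):=\frac{T_X(\rho(m))}{T_X(\rho(2))}
\]
does not depend on the $\eta_i$. In a sum or product over $|j|\le l$, the index
always runs through $-l,-l+1,\dots,l$. For $m\in\frac12\N$, $m\ge1$, set
\begin{equation}\label{defc}
\lambda_{m,j}:=\sqrt{(m+1)^2+m^2-j^2},\qquad
c(m):=\left(\frac{\prod_{|j|\le m-1}(\lambda_{m,j}+m)}
{\prod_{|j|\le m}(\lambda_{m,j}+m+1)}\right)^{1/2}.
\end{equation}
Pairing $j$ with $-j$, one sees that these are the constants $c(m)$ of
\cite{Pf1}, both for integral and for half-integral $m$.

\begin{thrm}[Pfaff]\label{Thm1}
For every integer $m\ge2$,
\[
\mathcal T_X^{\mathrm{an}}(\rho(m))
=\left(\frac{c(m)}{c(2)}\right)^{\kappa(X)}\mathcal T_X(\rho(m)).
\]
\end{thrm}

The two sides are compared through the Ruelle zeta functions $R(s,\sigma_k)$,
whose definition is recalled in section \ref{secnot}. On the combinatorial
side, Menal-Ferrer and Porti proved that for integers $m\ge2$
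\begin{equation}\label{MePoeq}
\mathcal T_X(\rho(m))
=\exp\Bigl(-\frac{\vol(X)}{\pi}\bigl(m(m+1)-6\bigr)\Bigr)
\prod_{k=3}^m|R(k,\sigma_k)|.
\end{equation}
See \cite[section 7]{MePo}; in the version quoted in \cite{Pf1} this is Theorem
5.8, and it also follows from \cite[Theorem 1.1]{Pa}. The formula is obtained by
Dehn filling from M\"uller's result for closed manifolds \cite{Mu3}, and
involves no analysis on $X$. We use it exactly as \cite{Pf1} does. The work in
\cite{Pf1} lies in the analytic counterpart of \eqref{MePoeq}, which we prove
here in full.

\begin{thrm}[Pfaff]\label{Thm2}
Let $m,m'\in\frac12\N$ with $m\ge m'\ge\frac32$ and $m-m'\in\Z$. Then
\[
\frac{T_X(\rho(m))}{T_X(\rho(m'))}
=\left(\frac{c(m)}{c(m')}\right)^{\kappa(X)}
\exp\Bigl(-\frac{\vol(X)}{\pi}\bigl(m(m+1)-m'(m'+1)\bigr)\Bigr)
\prod_{k=m'+1}^{m}|R(k,\sigma_k)|,
\]
where $k$ increases in steps of one.
\end{thrm}

The cases $m'=2$ and $m'=\frac32$ are the two statements of
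\cite[Theorem 1.2]{Pf1}.

The original proof passes through the behaviour at $s=0$ of the Ruelle zeta
function of $\rho(m)$. It needs the meromorphic continuation of Selberg zeta
functions \cite{Pf2}, a determinant formula, and functional equations
containing scattering determinants. These rest on the invariant trace formula
\cite{Ho2}, on Hoffmann's Fourier transform of weighted orbital integrals
\cite{Ho1}, and on the Knapp--Stein intertwining operators. More general
comparison theorems were later proved by Pfaff \cite{Pf3}, with a gluing
formula, and by M\"uller and Rochon \cite{MR}, with a microlocal analysis of
degenerating metrics. They hold in all odd dimensions and need no
normalization, and they use Eisenstein series to construct bases in cohomology.
An analogue of Theorem \ref{Thm2} for convex cocompact manifolds is given in
\cite{Lee}.

Our proof uses none of these tools. We write the heat kernel of $X$ as a sum
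over $\Gamma$, integrate it over the truncated manifold, and take the Mellin
transform of each term. The identity gives the volume term. The loxodromic
elements give the values $|R(k,\sigma_k)|$ by a geometric series, and everything
converges absolutely because $k>2$. The only real difficulty is the parabolic
term, which is the integral of the heat kernel over the unipotent group against
$\log|z|$. Here we observe that, on the matrices of a fixed norm, the trace
fills an ellipse, and the heat kernel is a combination of Chebyshev polynomials
on that ellipse. The unipotent matrices sit at a focus. Polar coordinates about
the focus then evaluate the parabolic term (Lemma \ref{ellipse} and Proposition
\ref{weighted}), and $c(m)$ appears as a Frullani integral. Besides the
definition of $T_X$, the proof of Theorem \ref{Thm2} needs only Kuga's formula,
standard facts about the heat kernel on $\HH^3$, and the convergence of
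$R(s,\sigma_k)$ for $s>2$.

Several of these steps are well known. The expansion in section \ref{secgeo} is
Selberg's unfolding; see \cite[Chapter 6]{EGM} for functions and
\cite[section 4]{Ra} for regularized traces on bundles. Taking Mellin transforms
term by term goes back to Fried \cite{Fr}, and is used in \cite{MP} and
\cite{Pf1}. The product over geodesics that we meet is Zograf's product, related
to torsion by Park \cite{Pa}. Proposition \ref{weighted} is classical for the
trivial $K$-type \cite[Chapter 6]{EGM}. For general $K$-types it replaces the
formulas of \cite{Ho1} and \cite[section 6]{MP}; see also the explicit trace
formula for $\Sl_2(\C)$ in \cite{FGT}. What we believe to be new is Lemma
\ref{ellipse}, and the direct proof that it makes possible.

Sections \ref{secnot} and \ref{sector} contain notation and the definition of
the torsion. Orbital integrals of the heat kernel are computed in section
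\ref{secorb}, and the regularized trace is expanded in section \ref{secgeo}.
Section \ref{secpr} proves the two theorems.

\section{Cusped 3-manifolds and Ruelle zeta functions}\label{secnot}

Let $K:=\SU(2)$. For $v,z\in\C$ put
\[
b(v,z):=\begin{pmatrix}e^v&z\\0&e^{-v}\end{pmatrix},\qquad
a(v):=b(v,0),\qquad n(z):=b(0,z).
\]
We write $v=x+i\theta$, and $dz$ is Lebesgue measure on $\C$. The space
$\HH^3=G/K$ has coordinates $(z,y)\mapsto n(z)a(\frac12\log y)K$ and volume
element $y^{-3}dz\,dy$. Each $g\in G$ lies in $Ka(r)K$ for a unique
$r=r(g)\ge0$, given by $\tr(gg^*)=2\cosh 2r$. In particular
\begin{equation}\label{radius}
2\cosh 2r=2\cosh 2x+|z|^2\qquad\text{for } r=r(b(v,z)).
\end{equation}

Let $M:=\{a(i\theta):\theta\in\R\}$ and $\sigma_j(a(i\theta)):=e^{2ij\theta}$
for $j\in\frac12\Z$. The irreducible representation $\nu_l$ of $K$ of dimension
$2l+1$ restricts to $\bigoplus_{|j|\le l}\sigma_j$ on $M$. Its character is
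$u\mapsto U_{2l}(\frac12\tr u)$, where the Chebyshev polynomials $U_n$ are
defined by
\begin{equation}\label{cheb}
\sum_{n\ge0}U_n(\xi)s^n=(1-2s\xi+s^2)^{-1}.
\end{equation}

For each cusp we may conjugate $\Gamma$ so that the cusp is at $\infty$. By
\eqref{assume}, its stabilizer is then $\{n(\omega):\omega\in\Lambda\}$ for a
lattice $\Lambda\subset\C$. Fix such coordinates at every cusp. For $Y\ge Y_0$
the regions $\Lambda\backslash\{y>Y\}$ embed disjointly in $X$, and their
complement $X(Y)$ is compact.

A loxodromic $\gamma\in\Gamma$ is conjugate in $G$ to $a(v_\gamma)$, where
$\ell(\gamma):=2\Real v_\gamma>0$ is the length of its closed geodesic. Its
centralizer in $\Gamma$ is generated by a prime element $\gamma_0$, of which
$\gamma$ is a positive power. The sum $\sum_{[\gamma]}e^{-s\ell(\gamma)}$ over
the loxodromic conjugacy classes converges for $s>2$ \cite{GW}. Hence the
lengths are bounded away from zero, and
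\[
R(s,\sigma_k):=\prod_{[\gamma]\text{ prime}}
\bigl(1-e^{2ik\Imag v_\gamma}e^{-s\ell(\gamma)}\bigr)
\]
converges absolutely for $s>2$. For $k>2$ this gives
\begin{equation}\label{logR}
-\log|R(k,\sigma_k)|
=\Real\sum_{[\gamma]}\frac{\ell(\gamma_0)}{\ell(\gamma)}e^{-2kv_\gamma}.
\end{equation}

\section{The regularized trace and the analytic torsion}\label{sector}

We follow \cite[sections 4, 5 and 7]{MP}. Let $\Omega$ be the Casimir element,
normalized so that $-\Omega$ induces the non-negative Laplacian on functions on
$\HH^3$. Sections of the homogeneous bundle of $\nu_l$ are vector valued
functions with $\phi(gu)=\nu_l(u)^{-1}\phi(g)$ for $u\in K$. On them
\[
e^{t\Omega}\phi(g)=\int_{G/K}H_t^l(g')\phi(gg')\,dg',\qquad
H_t^l(ugu')=\nu_l(u)H_t^l(g)\nu_l(u').
\]
The kernel $H_t^l$ is smooth, and it and its derivatives are $O(e^{-Nr(g)})$ for
every $N$ \cite[Proposition 2.4]{BM}. Put $h_t^l:=\tr H_t^l$. The pointwise
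trace of the corresponding heat kernel on $X$ is
$\sum_{\gamma\in\Gamma}h_t^l(g^{-1}\gamma g)$. Its integral over $X(Y)$ has the
form $\alpha\log Y+\alpha'+o(1)$ as $Y\to\infty$, and the regularized trace
$\Tr_{\reg}$ is by definition $\alpha'$.

Let $\Delta_p(m)$ be the Hodge Laplacian on $p$-forms with values in the flat
bundle of $\rho(m)$, equipped with its admissible metric. The analytic torsion
is defined by
\begin{equation}\label{deftor}
2\log T_X(\rho(m)):=\cM\Theta_m,\qquad
\Theta_m(t):=\sum_{p=0}^3(-1)^pp\Tr_{\reg}e^{-t\Delta_p(m)},
\end{equation}
where
\[
\cM\phi:=\frac{d}{ds}\Big|_{s=0}
\left(\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\phi(t)\,dt\right)
\]
and the integral is continued analytically from large $\Real s$. If
$\phi(t)=O(t^\delta e^{-\delta t})$ for some $\delta>0$, then simply
$\cM\phi=\int_0^\infty\phi(t)\,dt/t$.

By Kuga's formula \cite{MM}, $\Delta_p(m)=-\Omega+2m(m+1)$ on the bundle of
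$\bigwedge^p\nu_1\otimes\nu_m$. In the representation ring of $K$ we have
$\sum_p(-1)^pp\bigwedge^p\nu_1=\nu_1-3\nu_0$, and
$(\nu_1-3\nu_0)\otimes\nu_m=\nu_{m+1}-2\nu_m+\nu_{m-1}$ for $m\ge1$. Thus
$\Theta_m(t)$ is the constant term of
$\int_{X(Y)}\sum_\gamma f_{m,t}(g^{-1}\gamma g)\,dg$, where
\begin{equation}\label{deff}
f_{m,t}:=e^{-2m(m+1)t}\bigl(h_t^{m+1}-2h_t^m+h_t^{m-1}\bigr).
\end{equation}

\section{Orbital integrals of the heat kernel}\label{secorb}

For a linear combination $f$ of the functions $h_t^l$ put
\[
F_f(v):=\int_\C f(b(v,z))\,dz,\qquad
W(f):=\int_\C f(n(z))\log|z|\,dz .
\]
The Abel transform $F_f$ is a Gaussian. This is well known, and we recall the
computation to fix the constants. Let
$\psi_t(x):=(4\pi t)^{-1/2}e^{-x^2/t}$.

\begin{lem}\label{abel}
For $f=h_t^l$ one has
$F_f(x+i\theta)=\psi_t(x)\sum_{|j|\le l}e^{t(j^2-1)}e^{2ij\theta}$.
\end{lem}

\begin{proof}
Let $\mathbf e$ be a vector of weight $\sigma_j$ in $\nu_l$ and let $\xi\in\R$.
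The section $\phi(n(z)a(x)u):=e^{2(1+i\xi)x}\nu_l(u)^{-1}\mathbf e$ lies in a
principal series, on which $\Omega$ acts by $j^2-1-\xi^2$. Evaluate
$e^{t\Omega}\phi=e^{t(j^2-1-\xi^2)}\phi$ at $g=1$; the integral converges by the
decay of $H_t^l$. Since $n(z)a(x)=b(x,ze^{-x})$ and the volume element is
$2e^{-4x}dz\,dx$, we get
\[
2\int_\R\int_\C H_t^l(b(x,z))\mathbf e\;e^{2i\xi x}\,dz\,dx
=e^{t(j^2-1-\xi^2)}\mathbf e .
\]
By Fourier inversion,
$\int_\C H_t^l(b(x,z))\mathbf e\,dz=e^{t(j^2-1)}\psi_t(x)\mathbf e$. Now use
$b(x+i\theta,z)=b(x,ze^{i\theta})a(i\theta)$ and take the trace.
\end{proof}

Our task is to express $f(1)$ and $W(f)$ through $F_f$. For $r>0$ let
\[
E_r:=\{\cosh v:|\Real v|\le r\}\subset\C .
\]
This is the filled ellipse with foci $\pm1$ and semi-axes $\cosh r$ and
$\sinh r$. For $\beta\in\R$ consider the real linear form
\[
L_{r,\beta}(\zeta):=\cos\beta\,\frac{\Real\zeta}{\cosh r}
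+\sin\beta\,\frac{\Imag\zeta}{\sinh r}.
\]
On the boundary of $E_r$ it is given by
$L_{r,\beta}(\cosh(r+i\theta))=\cos(\theta-\beta)$, so it maps $E_r$ onto
$[-1,1]$.

\begin{lem}\label{radial}
Let $f=h_t^l$. There are finitely many angles $\beta$, and continuous functions
$c_\beta(r)$ which are $O(e^{-Nr})$ for every $N$, such that
\[
f(g)=p_r(\tfrac12\tr g)\quad\text{whenever } r(g)=r>0,\qquad
p_r:=\sum_\beta c_\beta(r)\,U_{2l}\circ L_{r,\beta}.
\]
\end{lem}

\begin{proof}
The matrix $H_t^l(a(r))$ commutes with $\nu_l(M)$, so it is diagonal in a weight
basis. Fix $2l+1$ angles $\beta$ which are distinct modulo $\pi$. By
Vandermonde's determinant we can write
$H_t^l(a(r))=\sum_\beta c_\beta(r)\nu_l(a(-i\beta))$, where the $c_\beta(r)$ are
fixed linear combinations of the diagonal entries. The element $g$ is conjugate
under $K$ to some $a(r)u$ with $u\in K$. If $\alpha$ is the upper left entry of
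$u$, then
\[
f(g)=\sum_\beta c_\beta(r)U_{2l}\bigl(\Real(e^{-i\beta}\alpha)\bigr),\qquad
\tfrac12\tr g=\cosh r\,\Real\alpha+i\sinh r\,\Imag\alpha .
\]
Hence $\Real(e^{-i\beta}\alpha)=L_{r,\beta}(\frac12\tr g)$.
\end{proof}

Put $d\mu(r):=4\pi\sinh 2r\,dr$. Changing variables by \eqref{radius}, we obtain
\begin{equation}\label{Fp}
F_f(v)=\int_{|x|}^\infty p_r(\cosh v)\,d\mu(r),\qquad
W(f)=\int_0^\infty p_r(1)\log(2\sinh r)\,d\mu(r).
\end{equation}
A first consequence is the inversion formula of Gelfand and Naimark.

\begin{lem}\label{inversion}
For $f=h_t^l$ one has
$f(1)=-\frac1{8\pi}(\partial_x^2+\partial_\theta^2)F_f(0)$.
\end{lem}

\begin{proof}
For small $x>0$, \eqref{Fp} shows that $F_f(x)+F_f(ix)-2F_f(0)$ equals
\[
\int_0^\infty\bigl(p_r(\cosh x)+p_r(\cos x)-2p_r(1)\bigr)d\mu(r)
-\int_0^xp_r(\cosh x)\,d\mu(r).
\]
On a bounded real interval, $p_r$ and its derivatives are $O(e^{-Nr})$. So the
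first integral is $O(x^4)$. As $p_r(1)=f(n(2\sinh r))\to f(1)$ for $r\to0$, the
second is $4\pi f(1)x^2+o(x^2)$. Compare the coefficients of $x^2$.
\end{proof}

The next lemma is the key step. We use the Poisson kernel
\[
\Pi_r(\theta):=\frac{\sinh r}{\cosh r-\cos\theta}
=\sum_{n\in\Z}e^{-|n|r}e^{in\theta}.
\]

\begin{lem}\label{ellipse}
Let $n\ge0$, $r>0$, $\beta\in\R$ and $p:=U_n\circ L_{r,\beta}$. Then
\[
\frac1{2\pi}\int_{E_r}\frac{p(\zeta)-p(1)}{|\zeta-1|^2}\,d\zeta
=\int_0^r\frac{e^{-nx}p(\cosh x)-p(1)}{e^x\sinh x}\,dx .
\]
\end{lem}

\begin{proof}
Multiply both sides by $s^n$, where $-1<s<1$, and sum over $n$ by \eqref{cheb}.
We may sum under the integrals, because $U_n$ and $U_n'$ grow polynomially in
$n$ on $[-1,1]$. Put
\[
Q(\zeta):=1-2sL_{r,\beta}(\zeta)+s^2,\qquad Q_0:=Q(1),\qquad
Q_1:=|1-se^{-r-i\beta}|^2 .
\]
We show that both sums equal $Q_0^{-1}\log(Q_0/Q_1)$, using the formula
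\begin{equation}\label{segment}
\int_0^1\left(\frac1{Q_0+(B-Q_0)\tau}-\frac1{Q_0}\right)\frac{d\tau}{\tau}
=\frac1{Q_0}\log\frac{Q_0}{B},\qquad B>0 .
\end{equation}

On the left take polar coordinates about the focus. Thus
$\zeta=1+\tau(\zeta_\varphi-1)$, where $\zeta_\varphi$ is the boundary point with
$\arg(\zeta_\varphi-1)=\varphi$, and $|\zeta-1|^{-2}d\zeta=d\varphi\,d\tau/\tau$.
Since $Q$ is affine, \eqref{segment} turns the sum into
\[
\frac1{2\pi Q_0}\int_0^{2\pi}\log\frac{Q_0}{Q(\zeta_\varphi)}\,d\varphi .
\]
Write $\zeta_\varphi=\cosh(r+i\theta)$. Then
$Q(\zeta_\varphi)=|1-se^{i(\theta-\beta)}|^2$. Moreover
$\zeta_\varphi-1=2\sinh^2\frac{r+i\theta}2$, so that
$d\varphi=\Real\coth\frac{r+i\theta}2\,d\theta=\Pi_r(\theta)\,d\theta$. The
function $w\mapsto\log|1-se^{-i\beta}w|^2$ is harmonic on the closed unit disc.
By Poisson's formula at $w=e^{-r}$, the mean of $\log Q(\zeta_\varphi)$ over
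$\varphi$ is $\log Q_1$, as required.

On the right, the sum of the terms $s^ne^{-nx}p(\cosh x)$ is the reciprocal of
\[
1-s(1+e^{-2x})\frac{\cos\beta}{\cosh r}+s^2e^{-2x}.
\]
This is an affine function of $\tau:=(1-e^{-2x})/(1-e^{-2r})$, equal to $Q_0$ at
$x=0$ and to $Q_1$ at $x=r$. Since $d\tau/\tau=dx/(e^x\sinh x)$, the claim is
\eqref{segment} with $B=Q_1$.
\end{proof}

Let $\langle\,\cdot\,\rangle$ denote the mean over $\theta\in[0,2\pi]$, and put
\[
J(x,\theta):=\Bigl|\coth\frac{x+i\theta}2\Bigr|^2=2\Pi_x(\theta)\coth x-1,
\qquad x>0 .
\]

\begin{prop}\label{weighted}
For $f=h_t^l$ one has
\[
W(f)=\int_0^\infty\left(\bigl\langle J(x,\theta)F_f(x+i\theta)\bigr\rangle
-\frac{e^{-2lx}F_f(x)+F_f(0)}{e^x\sinh x}\right)dx .
\]
\end{prop}

\begin{proof}
By linearity, Lemma \ref{ellipse} holds for $p_r$ with $n=2l$. In the
coordinates $\zeta=\cosh(x+i\theta)$, $0<x<r$, we have
$|\zeta-1|^{-2}d\zeta=J\,dx\,d\theta$. Also $\langle J\rangle=2\coth x-1$ and
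$(e^x\sinh x)^{-1}=\coth x-1$. Collecting the terms with $p_r(1)$, we can
therefore write the lemma as
\[
\int_0^r\left(\bigl\langle J(x,\theta)p_r(\cosh(x+i\theta))\bigr\rangle
-\frac{e^{-2lx}p_r(\cosh x)}{e^x\sinh x}-p_r(1)\coth x\right)dx=0 .
\]
We integrate this against $d\mu(r)$. Fubini's theorem applies: $p_r$ has
Lipschitz constant $O(e^{-Nr}/\sinh r)$ on $E_r$, so the absolute values of both
integrands in Lemma \ref{ellipse} have integrals $O(e^{-Nr}\coth r)$. With
$\Phi(x):=\int_x^\infty p_r(1)\,d\mu(r)$, we find from \eqref{Fp} that
\begin{equation}\label{W1}
\int_0^\infty\left(\bigl\langle J(x,\theta)F_f(x+i\theta)\bigr\rangle
-\frac{e^{-2lx}F_f(x)}{e^x\sinh x}-\Phi(x)\coth x\right)dx=0 .
\end{equation}
On the other hand,
$\log(2\sinh r)=\int_0^\infty\bigl(\mathbf 1_{x<r}\coth x-(e^x\sinh x)^{-1}\bigr)dx$.
Inserting this in \eqref{Fp} gives
\begin{equation}\label{W2}
W(f)=\int_0^\infty\left(\Phi(x)\coth x-\frac{F_f(0)}{e^x\sinh x}\right)dx .
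\end{equation}
Add \eqref{W1} and \eqref{W2}.
\end{proof}

\section{The geometric expansion of the regularized trace}\label{secgeo}

\begin{prop}\label{geom}
There is a constant $C_X$, independent of $m$ and $t$, such that for $m\ge1$ and
$f=f_{m,t}$
\[
\Theta_m(t)=\vol(X)f(1)
+\sum_{[\gamma]}\frac{\ell(\gamma_0)F_f(v_\gamma)}{4|\sinh v_\gamma|^2}
+C_XF_f(0)+\kappa(X)W(f),
\]
where the sum is over the loxodromic conjugacy classes.
\end{prop}

\begin{proof}
We split $\int_{X(Y)}\sum_\gamma f(g^{-1}\gamma g)\,dg$ according to the type of
$\gamma$. The identity gives $\vol(X)f(1)+o(1)$. For $g=n(z)a(\frac12\log y)$ one
has
\[
g^{-1}a(v)g=b(v,2y^{-1}z\sinh v),\qquad g^{-1}n(\omega)g=n(\omega/y).
\]

Conjugate a loxodromic $\gamma$ to $a(v_\gamma)$. Its centralizer has the
fundamental domain $\{1\le y<e^{\ell(\gamma_0)}\}$. So the integral over $X$ of
the terms in the class of $\gamma$ unfolds to
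$\ell(\gamma_0)F_f(v_\gamma)/(4|\sinh v_\gamma|^2)$. The same computation applies
to $|f|$, and $\int_\C|f(b(v,z))|\,dz=O(e^{-N|x|})$ by \eqref{radius}. Hence the
loxodromic part is absolutely integrable over $X$, and replacing $X$ by $X(Y)$
changes it by $o(1)$.

Each parabolic element fixes exactly one point at infinity. So the parabolic
part unfolds to a sum, over the cusps, of the integrals of
$\sum_{0\ne\omega\in\Lambda}f(n(\omega/y))$ over $\Lambda\backslash D_Y$, where
$D_Y\subset\HH^3$ is the preimage of $X(Y)$. We first integrate over
$\Lambda\backslash\{y\le Y\}$ instead. Let $|\Lambda|$ be the covolume of
$\Lambda$. Since $f(n(z))$ depends only on $|z|$, the substitution
$\xi=|\omega|/y$ gives
\[
|\Lambda|\sum_{\omega\ne0}\frac1{|\omega|^2}
\int_{|\omega|/Y}^\infty f(n(\xi))\,\xi\,d\xi
=\int_\C f(n(z))S(Y|z|)\,dz,\qquad
S(\xi):=\frac{|\Lambda|}{2\pi}\sum_{0<|\omega|\le\xi}\frac1{|\omega|^2}.
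\]
There are $\pi\xi^2/|\Lambda|+O(\xi)$ lattice points with $|\omega|\le\xi$, so
partial summation gives $S(\xi)=\log\xi+C_\Lambda+o(1)$ as $\xi\to\infty$. For
$Y\ge1$ it follows that $|S(Y|z|)-\log(Y|z|)|\le C+\bigl|\log|z|\bigr|$. As
$f(n(z))$ decays faster than any power of $|z|$, dominated convergence shows
that the integral is
\[
(\log Y+C_\Lambda)F_f(0)+W(f)+o(1).
\]
The same substitution shows that $\sum_{\omega\neq0}|f(n(\omega/y))|$ is
integrable over $\Lambda\backslash\{y\le Y_0\}$. The sets
$\{y\le Y\}\setminus D_Y$ are unions of horoballs lying in $\{y\le Y_0\}$, and
they decrease to the empty set as $Y\to\infty$. So they contribute $o(1)$. The
proposition follows, with $C_X$ the sum of the $C_\Lambda$ over the cusps.
\end{proof}

\section{Proof of the main results}\label{secpr}

Let $m,m'\ge\frac32$. We apply $\cM$ to each term in Proposition \ref{geom}. By
\eqref{deff} and Lemma \ref{abel}, the Abel transform of $f_{m,t}$ is
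\begin{equation}\label{Fm}
F_{m,t}(x+i\theta)=2\psi_t(x)\bigl(e^{-m^2t}\cos(2(m+1)\theta)
-e^{-(m+1)^2t}\cos(2m\theta)\bigr).
\end{equation}
For $\lambda,x>0$ we have the standard integrals
\begin{equation}\label{mellin}
\begin{gathered}
\int_0^\infty\psi_t(x)e^{-\lambda^2t}\frac{dt}t=\frac{e^{-2\lambda x}}{2x},\\
\cM\bigl(\psi_t(0)e^{-\lambda^2t}\bigr)=-\lambda,\qquad
\cM\bigl(t^{-1}\psi_t(0)e^{-\lambda^2t}\bigr)=\tfrac23\lambda^3 .
\end{gathered}
\end{equation}

\begin{prop}\label{PropI}
One has $\cM\bigl(F_{m,t}(0)\bigr)=2$ and
$\cM\bigl(f_{m,t}(1)\bigr)=-\frac2\pi\bigl(m(m+1)+\frac16\bigr)$.
\end{prop}

\begin{proof}
By \eqref{Fm} and Lemma \ref{inversion},
\[
f_{m,t}(1)=\frac{\psi_t(0)}\pi\left(\Bigl((m+1)^2+\frac1{2t}\Bigr)e^{-m^2t}
-\Bigl(m^2+\frac1{2t}\Bigr)e^{-(m+1)^2t}\right).
\]
Both claims now follow from \eqref{Fm} and \eqref{mellin}.
\end{proof}

\begin{prop}\label{PropH}
With $k$ running through $m+1,m+2,\dots$, one has
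\[
\cM\sum_{[\gamma]}\frac{\ell(\gamma_0)F_{m,t}(v_\gamma)}{4|\sinh v_\gamma|^2}
=-2\sum_{k}\log|R(k,\sigma_k)| .
\]
\end{prop}

\begin{proof}
Choose $\epsilon>0$ with $(1-\epsilon)m>1$. We have
$\lambda^2t+x^2/t\ge2(1-\epsilon)\lambda x+\epsilon(\lambda^2t+x^2/t)$, and the
lengths $\ell=\ell(\gamma)$ are bounded away from zero. So the term of
$[\gamma]$ is $O\bigl(\ell e^{-(1+(1-\epsilon)m)\ell}e^{-\delta(t+1/t)}\bigr)$
for some $\delta>0$. This bound is summable, and we may integrate termwise
against $dt/t$.

Write $q^k:=e^{-2kv_\gamma}$. Then $|q|=e^{-\ell}$ and
$4|\sinh v_\gamma|^2=|1-q|^2/|q|$. By \eqref{Fm} and \eqref{mellin},
\[
\int_0^\infty\frac{F_{m,t}(v_\gamma)}{4|\sinh v_\gamma|^2}\frac{dt}t
=\frac2\ell\,\frac{\Real(q^{m+1}-|q|^2q^m)}{|1-q|^2}
=\frac2\ell\Real\frac{q^{m+1}}{1-q}
=\frac2\ell\Real\sum_kq^k .
\]
Since $m+1>2$, the sum over $[\gamma]$ and $k$ converges absolutely, and
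\eqref{logR} gives the result.
\end{proof}

\begin{prop}\label{PropW}
One has $\cM\bigl(W(f_{m,t})-W(f_{m',t})\bigr)=2\log\bigl(c(m)/c(m')\bigr)$.
\end{prop}

\begin{proof}
Let $l\ge1$. We insert Lemma \ref{abel} in Proposition \ref{weighted} for $l$
and for $l-1$, and subtract. Using
$\langle J(x,\theta)\cos2l\theta\rangle=2e^{-2lx}\coth x$ and
$e^{2x}-1=2e^x\sinh x$, we find
\begin{multline*}
W(h_t^l-h_t^{l-1})=2\int_0^\infty\biggl(
e^{t(l^2-1)}\frac{e^{x}e^{-2lx}\psi_t(x)-e^{-x}\psi_t(0)}{\sinh x}\\
+e^{-2lx}\psi_t(x)\sum_{|j|\le l-1}e^{t(j^2-1)}\biggr)dx .
\end{multline*}
Take $l=m+1$ and $l=m$. By \eqref{deff} this gives
$W(f_{m,t})=2\int_0^\infty w_m(t,x)\,dx$, where
\begin{align*}
w_m(t,x)&:=\frac{e^x\psi_t(x)A_m(t,x)-e^{-x}\psi_t(0)A_m(t,0)}{\sinh x}
+\psi_t(x)B_m(t,x),\\
A_m(t,x)&:=e^{-2(m+1)x-m^2t}-e^{-2mx-(m+1)^2t},\\
B_m(t,x)&:=\sum_{|j|\le m}e^{-2(m+1)x-\lambda_{m,j}^2t}
-\sum_{|j|\le m-1}e^{-2mx-\lambda_{m,j}^2t}.
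\end{align*}

We integrate in $t$ first, and justify this below. By \eqref{mellin}, for $x>0$,
\[
\int_0^\infty\psi_t(x)A_m(t,x)\frac{dt}t=0,\qquad
\int_0^\infty\psi_t(0)A_m(t,0)\frac{dt}t=1 .
\]
Therefore
\[
2\int_0^\infty w_m(t,x)\frac{dt}t
=\frac1x\Biggl(\sum_{|j|\le m}e^{-2(\lambda_{m,j}+m+1)x}
-\sum_{|j|\le m-1}e^{-2(\lambda_{m,j}+m)x}\Biggr)-\frac2{e^x\sinh x}.
\]
Subtract the same expression for $m'$. The last term cancels, and the
coefficients of the remaining exponentials add up to zero. Frullani's formula
states that $\int_0^\infty\sum_i\epsilon_ie^{-2a_ix}\,dx/x=-\sum_i\epsilon_i\log a_i$
if $a_i>0$ and $\sum_i\epsilon_i=0$. By \eqref{defc}, the integral over $x$ is
thus $2\log c(m)-2\log c(m')$.

It remains to justify the order of integration. Put $A:=A_m-A_{m'}$ and
$B:=B_m-B_{m'}$. Then
\[
w_m-w_{m'}=\psi_t(x)\left(\frac{e^xA(t,x)-e^{-x}A(t,0)}{\sinh x}+B(t,x)\right)
+\bigl(\psi_t(x)-\psi_t(0)\bigr)\frac{A(t,0)}{e^x\sinh x}.
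\]
The large bracket is a finite sum of terms $e^{-bt}\phi(x)$, with $b>1$ and
$\phi$ bounded and Lipschitz on $[0,\infty)$. It vanishes at $(0,0)$, because
$A_m(0,0)=0$, $\partial_xA_m(0,0)=-2$ and $B_m(0,0)=2$ do not depend on $m$.
Hence it is $O((x+t)e^{-t})$. In the second term we use $A(t,0)=O(te^{-t})$ and
\[
|\psi_t(x)-\psi_t(0)|\le t^{-1/2}\min(1,x^2/t)\le t^{-3/4}x^{1/2}.
\]
Together these give
$\int_0^\infty|w_m-w_{m'}|\,dx=O\bigl((t^{1/4}+t)e^{-t}\bigr)$. So $\cM$ is
given by integration against $dt/t$, and Fubini's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
By \eqref{deftor}, twice the logarithm of the left hand side is
$\cM(\Theta_m-\Theta_{m'})$. We expand it by Proposition \ref{geom} and apply
Propositions \ref{PropI}, \ref{PropH} and \ref{PropW}. The terms with $C_X$
cancel, and we obtain
\begin{multline*}
\log\frac{T_X(\rho(m))}{T_X(\rho(m'))}
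=-\frac{\vol(X)}\pi\bigl(m(m+1)-m'(m'+1)\bigr)\\
+\sum_{k=m'+1}^m\log|R(k,\sigma_k)|+\kappa(X)\log\frac{c(m)}{c(m')} .
\end{multline*}
This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Take $m'=2$ in Theorem \ref{Thm2} and compare with \eqref{MePoeq}.
\end{proof}

\end{document}
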